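\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Sh}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[constant sigma-k curvature without umbilicity]{Hypersurfaces of constant sigma-k curvature in the Heisenberg group without umbilicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sigma-k curvature, Heisenberg group, Pansu sphere}

\begin{abstract}
We study hypersurfaces of constant sigma-k curvature in $H_n$, $n\geq 2$, which are not assumed to be umbilic. We show that an embedded one is a Pansu sphere if it is close to a Pansu sphere in an arbitrarily thin slab about the equator and is confined on one side of the slab. For closed hypersurfaces of constant $p$-mean curvature the slab condition alone suffices. Moreover, for every $n$ and $k$ we construct complete, embedded, cylindrically bounded examples which are not umbilic.
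\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

In \cite{CCHY,CCHY2} Cheng, Chiu, Hwang and Yang characterized Pansu spheres among the umbilic hypersurfaces of constant sigma-i curvature in the Heisenberg group $H_n$. Umbilicity forces rotational symmetry and turns the equation into an ODE. In this paper we ask what happens when it is dropped.

First let us fix the notation. We take $n\geq 2$ and $1\leq i\leq 2n-1$. Write $H_n=\mathbb{C}^n\times\mathbb{R}$, with coordinates $(z,t)$, complex structure $J$ and contact form
\[
\Theta=dt+\ip{Jz}{dz}.
\]
Horizontal vectors, i.e., vectors in $\xi=\ker\Theta$, are identified with their $z$-components. A point of a hypersurface $\Sigma$ is singular if $T\Sigma=\xi$ there, and regular otherwise. As in \cite{CCHY2}, hypersurfaces are oriented, $C^2$, and $C^\infty$ on the regular part.

At a regular point let $\nu=-e_{2n}$ be the horizontal unit normal, and put $e_n=J\nu$. When $\Sigma$ bounds a region, $\nu$ points out of it. Let $\xi'$ be the orthogonal complement of $\nu$ and $e_n$ in $\xi$, and define $\alpha$ by $\partial_t-\alpha\nu\in T\Sigma$. The shape operator on $\xi\cap T\Sigma$ is
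\[
\Sh(v)=\nabla_v\nu+\alpha J'v,
\]
where $\nabla$ is the pseudohermitian connection, $J'=J$ on $\xi'$ and $J'e_n=0$. The sigma-i curvature is the elementary symmetric function $\sigma_{i,n}=\sigma_i(\Sh)$, and $\sigma_{1,n}=H$ is the $p$-mean curvature. A point is umbilic if $\Sh v=kv$ for one number $k$ and all $v\in\xi'$.

The Pansu sphere $S_1$ consists of the graphs $t=\pm u(z)$, where
\[
u(z)=\tfrac12\big(|z|\sqrt{1-|z|^2}+\cos^{-1}|z|\big),\qquad |z|\leq 1 .
\]
Its dilate of radius $1/\lambda$ is denoted by $S_\lambda$. On $S_1$ we have $\Sh=I$ on $\xi'$ and $\Sh e_n=2e_n$. We call its sigma-i curvature $c_i$, so that $\sigma_{i,n}=c_i\lambda^i$ on $S_\lambda$. Let $\rho(t)$, $|t|<\pi/4$, be the radius of the slice of $S_1$ at height $t$.

In Euclidean space a closed embedded hypersurface with constant $\sigma_i$ is a round sphere, by theorems of Alexandrov and Ros \cite{Ros}. In $H_1$ the analogue is due to Ritor\'e and Rosales \cite{RR}. For $n\geq 2$ and $i=1$, Chen, Kao and Lien have recently classified the stable closed hypersurfaces \cite{CKL1} and the isoperimetric regions \cite{CKL3}; see also \cite{MMP}. These results rest on stability or minimality, and do not apply to arbitrary solutions or to $i\geq 2$. The Euclidean proofs do not carry over either. There are no reflections in hypersurfaces, and already in $H_1$ the Pansu sphere does not minimize the Heintze--Karcher quotient \cite{FPV}. Our main result is the following.

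\bigskip

\textbf{Theorem A}. \textit{Given $n$, $i$, $0<h<\pi/4$ and $r_0<1$, there is $\delta>0$ with the following property. Let $\Sigma$ be a connected, properly embedded hypersurface of constant $\sigma_{i,n}$, bounding an open set $\Omega$. Suppose that in the slab $|t|\leq h$ the set $\Omega$ is given by}
\begin{equation}\label{slab}
|z|<\tilde\rho(z/|z|,t),\qquad \|\tilde\rho-\rho\|_{C^{4n+9}(S^{2n-1}\times[-h,h])}\leq\delta .
\end{equation}
\textit{Then $\Sigma$ is a Heisenberg translate of a Pansu sphere in each of the following cases.}

\textit{(a) $i=1$ and $\Sigma$ is closed.}

\textit{(b) $i$ is arbitrary, and $\Omega\cap\{t<-h\}$ is bounded and lies in $\{|z|\leq r_0\}$.}

\bigskip

In (b) nothing is assumed above the slab, not even compactness. Thus, for every $i$, Pansu spheres are isolated among all embedded solutions, and a nearly complete Pansu sphere cannot be opened up at one pole. Some condition besides \eqref{slab} is needed, because the rotational unduloids with thin necks (the periodic orbits in \cite[Theorem 3.1]{CCHY2}) satisfy \eqref{slab}.

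For immersed hypersurfaces we show that Theorem A of \cite{CCHY2} needs umbilicity only near one point.

\bigskip

\textbf{Theorem B}. \textit{Let $\Sigma$ be a closed, connected, immersed hypersurface of constant $\sigma_{i,n}$. If $\Sigma$ is umbilic in a neighborhood of one singular point, then it is a Heisenberg translate of a Pansu sphere.}

\bigskip

A properly embedded surface of constant mean curvature in a solid cylinder of $\mathbb{R}^3$ is rotational, by Korevaar, Kusner and Solomon \cite{KKS}. In $H_n$ this fails for every $n$ and $i$.

\bigskip

\textbf{Theorem C}. \textit{For every $n\geq2$ and $1\leq i\leq 2n-1$ there is a family $\Sigma_s$, $|s|<s_0$, of real analytic, properly embedded hypersurfaces diffeomorphic to $S^{2n-1}\times\mathbb{R}$, with $\Sigma_0=\{|z|=1\}$, such that}

\textit{(a) $\Sigma_s$ lies in $\{|z|<2\}$, has no singular point, and satisfies $\Sh>0$ and $\sigma_{i,n}=\binom{2n-1}{i}$;}

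\textit{(b) for $s\neq0$ the umbilic points of $\Sigma_s$ are nowhere dense, and $\Sigma_s$ is not rotationally invariant about any vertical axis.}

\textit{The family contains uncountably many congruence classes.}

\bigskip

The last result holds for all closed solutions. Part (a) also rules out the closed umbilic hypersurfaces with $\sigma_{i,n}<0$ and $i\geq4$ even, whose existence was left open in \cite{CCHY2}. Let $\Gamma_i$ be the G\aa rding cone, i.e., the component of $\{\sigma_i>0\}$ which contains $I$.

\bigskip

\textbf{Theorem D}. \textit{Let $\Sigma$ be a closed, connected, immersed hypersurface of constant $\sigma_{i,n}$.}

\textit{(a) For one of the two orientations, $\Sh\in\Gamma_i$ at every regular point. In particular $\sigma_{i,n}\neq0$, and $\sigma_{i,n}>0$ if $i$ is even.}

\textit{(b) The homology of $\Sigma$ vanishes in the degrees $2n-i<j<i$.}

\textit{(c) If $i=2n-1$, then either $\Sigma$ has no singular point and $\pi_1(\Sigma)=\mathbb{Z}$, or it has exactly two singular points and is a homotopy sphere.}

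\bigskip

We remark that these results fall short of the full Alexandrov theorem. We do not decide whether every closed embedded hypersurface of constant $\sigma_{i,n}$ is a Pansu sphere.

In Section 2 we prove a comparison lemma and Theorem D. In Section 3 we reduce the linearized equation on $S_1$ to an ODE. In Section 4 we prove Theorem A and Theorem B, and in Section 5 we prove Theorem C. Appendix A contains a unique continuation lemma.

\section{Ellipticity and comparison}

The horizontal lift of $v\in\mathbb{C}^n$ at $(z,t)$ is $\tilde v=(v,-\ip{Jz}{v})$. Let $\Sigma=\{\varphi=0\}$, with $\varphi$ increasing in the direction $\nu$, and put $\nabla_b\varphi=D_z\varphi-\varphi_tJz$. The integral curves of left invariant horizontal fields are straight lines. Hence, with $D^2$ the Euclidean Hessian,
\begin{equation}\label{shape}
\nu=\frac{\nabla_b\varphi}{|\nabla_b\varphi|},\qquad
\alpha=\frac{\varphi_t}{|\nabla_b\varphi|},\qquad
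\ip{\Sh v}{v}=\frac{D^2\varphi(\tilde v,\tilde v)}{|\nabla_b\varphi|}\quad(v\perp\nu).
\end{equation}
Two consequences will be used. First, the eigenvalues of $\Sh$ are preserved by Heisenberg translations, by $U(n)$, and by the map $(z,t)\mapsto(\bar z,-t)$. Second, if two hypersurfaces touch at a regular point with the same $\nu$, then the inner one has the larger $\Sh$.

We also recall from \cite{CNS} that $A\in\Gamma_i$ and $B\geq A$ imply $B\in\Gamma_i$ and $\sigma_i(B)\geq\sigma_i(A)$. Moreover, a matrix in $\Gamma_i$ has at least $i$ positive eigenvalues. The next lemma is known (cf. \cite{CHY}).

\bigskip

\textbf{Lemma 2.1}. \textit{The singular set of $\Sigma$ lies locally in a $C^1$ submanifold of dimension $n$. If $\Sigma$ is connected, so is its regular part.}

\begin{proof}
Near a singular point write $\Sigma$ as $t=-U(z)$. The singular set is the zero set of $p=DU-Jz$, and $Dp=D^2U-J$. If $v,w\in\ker Dp$, then
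\[
0=\ip{Dp\,v}{w}-\ip{Dp\,w}{v}=-2\ip{Jv}{w}.
\]
So the kernel is isotropic and $Dp$ has rank at least $n$. The implicit function theorem gives the first claim. The second follows because the codimension is $n\geq2$.
\end{proof}

In particular, if $\Sigma$ is connected, $\sigma_{i,n}$ is constant, and $\Sh\in\Gamma_i$ at one regular point, then $\Sh\in\Gamma_i$ at all regular points.

\bigskip

\textbf{Lemma 2.2}. \textit{Let $0<r<1$ and $C=\{|z|\leq r,\ t\geq0\}$. Let $\Omega$ be an open set containing the disc $\{|z|\leq r,\ t=0\}$. Suppose that near $C$ its boundary is an embedded hypersurface with $\sigma_{i,n}=c_i$ and $\Sh\in\Gamma_i$. Put $\Sigma'=\partial\Omega\cap C$.}

\textit{(a) Let $w$ be a $C^2$ function on an open set $V\subset\{|z|<r\}$, with its graph oriented upward. Suppose $t-w$ attains its infimum over $\Sigma'\cap\{z\in V\}$ at a point over which the graph of $w$ is regular. Then the graph has $\sigma_{i,n}\geq c_i$ there. If instead the supremum is attained, $\Omega\cap C$ is bounded and the graph has $\Sh>0$, then the graph has $\sigma_{i,n}\leq c_i$ there.}

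\textit{(b) The infimum of $t-u$ over $\Sigma'$ equals its infimum over $\Sigma'\cap\{|z|=r\}$. If $\Omega\cap C$ is bounded, the same holds for the supremum.}

\begin{proof}
At a minimum, the vertical segments from the disc up to $\Sigma'$ lie in $\Omega$. So a vertical translate of the graph touches $\Sigma'$ from inside, with the same $\nu$. At a maximum, the vertical rays above $\Sigma'$ lie outside $\Omega$, and the graph touches from outside. This gives (a).

Suppose the infimum in (b) is smaller than the infimum on $|z|=r$. Fix $\lambda<1$ close to $1$, and let $w_a$ describe the upper half of the translate of $S_\lambda$ by $(a,0)$. For all small $a\in\mathbb{C}^n$, the function $t-w_a$ attains its infimum at a point with $|z|<r$. Since $c_i\lambda^i<c_i$, part (a) shows that this point lies over the singular point $z=a$ of the graph. By tangency it is a singular point of $\Sigma'$. So the singular set projects onto an open set of $\mathbb{C}^n$, contradicting Lemma 2.1. For the supremum take $\lambda>1$.
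\end{proof}

\begin{proof}[Proof of Theorem D]
At a maximum point of $|z|$, the hypersurface touches a cylinder $|z|=R$ from inside. This point is regular, and $\Sh\geq I/R$ there for one orientation. Now (a) follows from Lemma 2.1.

For (b) we use the Morse theoretic argument familiar from partial convexity (cf. \cite{Sha}). By \eqref{shape} and (a), the Euclidean second fundamental form has at least $i$ positive eigenvalues at each regular point. Choose a linear function on $\mathbb{R}^{2n+1}$, close to the first coordinate $x_1$, whose restriction to $\Sigma$ is a Morse function. Its critical points are regular, because the planes $\xi$ have bounded slope along $\Sigma$. So every index is at most $2n-i$ or at least $i$. This gives (b).

Let $i=2n-1$. Then $\Sigma$ has cells only in the dimensions $0,1,2n-1,2n$. Hence $\pi_1(\Sigma)$ is free of some rank $b$, and $\chi(\Sigma)=2-2b$ by Poincar\'e duality.

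Near a singular point $z_0$ take $U$ and $p$ as in Lemma 2.1. After applying $(z,t)\mapsto(\bar z,-t)$ if necessary, $D^2U$ is positive definite on $p^\perp$ at the regular points. Suppose $D^2U(z_0)(v,v)<0$. Then no regular point near $z_0$ has $\ip{p}{v}=0$. But $\partial_v\ip{p}{v}\neq0$ at $z_0$, so $\{\ip{p}{v}=0\}$ has dimension $2n-1>n$, contradicting Lemma 2.1. Hence $D^2U(z_0)\geq0$.

It follows that $sD^2U(z_0)-J$ is invertible for all $s\geq0$, so $\det Dp(z_0)>0$. Thus all zeros of the one-form $\Theta|_\Sigma=-\ip{p}{dz}$ are isolated and have index $1$. By the Poincar\'e--Hopf theorem their number is $2-2b$. So $b=1$ or $b=0$. In the second case $\Sigma$ is a simply connected homology sphere. We have proved (c).
\end{proof}

\section{An ODE for the linearized equation}

Put $m=2n-2$ and $q=m+i-1\geq2$. As in \cite{CKL1}, we parametrize the regular part of $S_1$ by $|\theta|<\pi/2$ and $\omega\in S^{2n-1}$:
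\[
z=\cos\theta\,e^{-\theta J}\omega,\qquad t=\tfrac12(\theta+\sin\theta\cos\theta).
\]
From \eqref{shape} we get
\[
\nu=e^{-2\theta J}\omega,\qquad\alpha=\tan\theta,\qquad e_n=-\partial_\theta .
\]
Let $R=J\omega$ be the Hopf field of $S^{2n-1}$, and let $\Delta'=\Delta_{S^{2n-1}}-R^2$. On spherical harmonics of bidegree $(j,j')$, the operator $-\Delta'$ has the eigenvalue $\Lambda=4jj'+m(j+j')$. Thus $\Lambda=0$ for constants, $\Lambda=m$ for linear functions, and $\Lambda>m$ otherwise.

For a small function $f$ on a compact piece of the regular part, let $\sigma[f]$ be the sigma-i curvature of the \textit{normal graph} $\{x+f(x)\tilde\nu(x)\}$. It is a smooth function of the $2$-jet of $f$. On the upper half of $S_1$, a point of the normal graph satisfies
\begin{equation}\label{vert}
t-u(z)=f\cot\theta+O(f^2).
\end{equation}
So a vertical variation $w$ has normal speed $w\tan\theta$.

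The generator of the translations in the direction $a\in\mathbb{C}^n$ is $\tilde a+2\ip{Jz}{a}\partial_t$. Its normal speed is $\ip{a}{\nu+2\alpha Jz}=\ip{a}{\omega}$. Hence the normal speeds of the Heisenberg translations are the functions
\begin{equation}\label{killing}
\ip{a}{\omega}+a_0\tan\theta,\qquad a\in\mathbb{C}^n,\ a_0\in\mathbb{R}.
\end{equation}

\textbf{Lemma 3.1}. \textit{The linearization of $\sigma[f]$ at $f=0$ is $-\binom{m}{i-1}\cL f$, where}
\begin{equation}\label{L}
\cL f=f_{\theta\theta}-(q+2)\tan\theta\,f_\theta+\frac qm\sec^2\theta\,(\Delta'f+mf).
\end{equation}

\begin{proof}
At the eigenvalues $(1,\dots,1,2)$, the derivative of $\sigma_i$ in the last variable is $\binom m{i-1}$. In each other variable it is
\[
\binom{m-1}{i-1}+2\binom{m-1}{i-2}=\frac qm\binom m{i-1}.
\]
By \eqref{shape}, the variation of $\ip{\Sh v}{v}$ is $-vvf$ up to terms of order at most one. A unit vector of $\xi'$ corresponds to a vector of length $\sec\theta$ on $S^{2n-1}$, orthogonal to $R$. This gives the second order terms of \eqref{L}.

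The remaining terms are invariant under $U(n)$. So they have the form $A(\theta)f_\theta+B(\theta)Rf+C(\theta)f$. The linearization annihilates the functions \eqref{killing}. Taking $f=\ip a\omega$ gives $B=0$ and $C=q\sec^2\theta$. Taking $f=\tan\theta$ then gives $A=-(q+2)\tan\theta$.
\end{proof}

For $i=1$ this is the Jacobi operator, which is studied in \cite{CKL2}. If $-\Delta'Y=\Lambda Y$, the equation $\cL(y(\theta)Y(\omega))=0$ reads
\begin{equation}\label{ode}
(\cos^{q+2}\theta\,y')'=\mu\cos^q\theta\,y,\qquad\mu=\frac qm(\Lambda-m).
\end{equation}
We call a solution \textit{admissible} at a pole $\theta=\pm\pi/2$ if $y=O(\sec\theta)$ there.

\bigskip

\textbf{Lemma 3.2}. \textit{The solutions admissible at a given pole form a line. For $\Lambda=0$ it is spanned by $\tan\theta$. For $\Lambda\geq m$ its nonzero elements have no zeros. A solution admissible at both poles is constant if $\Lambda=m$, and is zero if $\Lambda>m$.}

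\begin{proof}
The poles are regular singular points, and the exponents $\gamma$ of $\cos\theta$ satisfy $\gamma(\gamma+q+1)=\mu$. For $\Lambda=0$ they are $-1$ and $-q\leq-2$. For $\Lambda\geq m$ one is nonnegative and the other is at most $-q-1$. This gives the first two claims.

For $\Lambda\geq m$ and $y$ admissible at $\pi/2$, integration by parts gives
\[
-\cos^{q+2}\theta\;y(\theta)y'(\theta)=\int_\theta^{\pi/2}\big(\cos^{q+2}s\;y'^2+\mu\cos^qs\;y^2\big)\,ds .
\]
The left side vanishes at a zero of $y$. It tends to $0$ as $\theta\to-\pi/2$ if $y$ is admissible there too. The other claims follow.
\end{proof}

We will also need a barrier. For $w=w(\theta)$ and $\theta>0$,
\begin{equation}\label{radial}
\cL(w\tan\theta)=\frac{(\cos^q\theta\sin^2\theta\,w')'}{\cos^{q+1}\theta\sin\theta}.
\end{equation}
Hence, for fixed $\theta_1>0$, the function
\begin{equation}\label{G}
G(\theta)=1+\int_{\theta_1}^\theta\frac{\pi-s}{\cos^qs\,\sin^2s}\,ds
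\end{equation}
satisfies $\cL(G\tan\theta)<0$, and $G\to\infty$ as $\theta\to\pi/2$.

\section{Proof of Theorem A and Theorem B}

\textbf{Proposition 4.1}. \textit{Let $\Sigma$ be connected and properly immersed, with constant $\sigma_{i,n}$. If an open subset of $\Sigma$ is a band $\{\theta_a<\theta<\theta_b\}$ of $S_1$, then $\Sigma=S_1$.}

\begin{proof}
Take a maximal band which lifts to $\Sigma$, extending the given lift. By properness, $\Sigma$ consists of uniformly large graphs over a neighborhood of $S_1$. So the lift extends continuously to the closure of the band.

Suppose a boundary latitude $\theta_*$ is not a pole. Then $\Sigma$ is tangent to $S_1$ along it, and is therefore regular and smooth there. Near this latitude $\Sigma$ is the normal graph of a smooth function which vanishes on one side. By Lemma A.1 in Appendix A it vanishes on both sides, contradicting maximality.

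So all of $S_1$ lifts to $\Sigma$. By invariance of domain and connectedness, the lift is onto.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem D and a dilation we may assume $\sigma_{i,n}=c_i$ and $\Sh\in\Gamma_i$. Near the given singular point $\Sigma$ is a graph over a ball, and we may assume that it is oriented upward. By \cite[Theorem B]{CCHY2}, after a translation this graph is part of a hypersurface which is rotationally invariant about the $t$-axis. The singular points of a radial graph lie on the axis. So over a small ball about $z=0$ the graph is radial, and Lemma 2.2 (b) shows that $t-u$ is constant on it. Now apply Proposition 4.1.
\end{proof}

The idea behind Theorem A is as follows. Embeddedness allows us to compare each cap from inside, whatever it looks like. This bounds the deviation from $S_1$ from below. One further piece of information, on the average deviation, then turns these inequalities into equalities. In case (a) this information is the vanishing of a flux, as in \cite{KKS}. In case (b) it comes from comparing one cap from outside.

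\begin{proof}[Proof of Theorem A]
Suppose the theorem is false. Then there are $\Sigma_j=\partial\Omega_j$, all in case (a) or all in case (b), which are not translates of Pansu spheres and satisfy \eqref{slab} with $\delta\to0$. After dilations tending to the identity we have $\sigma_{i,n}=c_i$. Also $\Sh\in\Gamma_i$ in the slab, and hence at all regular points.

Choose $\theta_1>0$ so small that the band $Z=\{|\theta|\leq4\theta_1\}$ of $S_1$ lies in $\{|t|<h\}$ and $r_1:=\cos\theta_1>r_0$. Near $Z$, the hypersurface $\Sigma_j$ is the normal graph of a function $f_j$, and $f_j\to0$ in $C^{4n+9}(Z)$. Put
\[
\eps_j=\max_{|\theta|\leq2\theta_1}|f_j| .
\]
We replace $\Sigma_j$ by the translate which minimizes $\eps_j$ among all translations in a small compact neighborhood of the identity. The functions \eqref{killing} vanish on a band only when $(a,a_0)=0$. So the minimizing translations tend to the identity. In $\{|z|\leq2\}$ the hypotheses therefore persist, with $h$ and $r_0$ changed by arbitrarily little. By Proposition 4.1 we have $\eps_j>0$.

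Let
\[
\Sigma_j^\pm=\Sigma_j\cap\{|z|\leq r_1,\ \pm t\geq0\}.
\]
The disc $\{|z|\leq r_1,\ t=0\}$ lies in $\Omega_j$, so Lemma 2.2 applies to $\Sigma_j^+$. It applies to $\Sigma_j^-$ by means of the map $(z,t)\mapsto(\bar z,-t)$. Below, $C$ denotes constants independent of $j$, and a bar denotes the average over $\omega$.

\medskip
\textbf{Step 1. A lower bound.} A point of $\Sigma_j^\pm$ with $|z|=r_1$ is of one of two kinds. Either it lies on the normal graph, near $|\theta|=\theta_1$, and then $\big||t|-u\big|\leq C\eps_j$ by \eqref{vert}. Or it lies outside the slab, and then $|t|-u$ exceeds a fixed positive number. By Lemma 2.2 (b),
\begin{equation}\label{lower}
|t|-u\geq-C\eps_j\quad\text{on }\Sigma_j^\pm .
\end{equation}
Together with \eqref{vert}, this gives $f_j\geq-C\eps_j$ on all of $Z$.

In case (b), the part of $\Omega_j$ in $\{|z|\leq r_1,\ t\leq0\}$ is bounded, and $\Sigma_j^-$ has no points of the second kind. Hence also
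\begin{equation}\label{upper}
|t|-u\leq C\eps_j\quad\text{on }\Sigma_j^-\qquad\text{in case (b).}
\end{equation}

\medskip
\textbf{Step 2. Passing to the limit.} Let $Y_j=\|f_j\|_{L^1(Z)}$. Since $\sigma[f_j]=c_i$, Lemma 3.1 gives
\[
\|\cL f_j\|_{C^{n+2}(Z)}\leq C\|f_j\|_{C^{n+4}(Z)}^2 .
\]
We interpolate between $L^1$ and $C^{4n+9}$ on the $2n$-dimensional manifold $Z$. The Gagliardo--Nirenberg inequality gives $\|f_j\|_{C^{n+4}}\leq CY_j^{\beta}$ with $\beta=\frac{3n+5}{6n+9}>\frac12$. So
\begin{equation}\label{small}
\|\cL f_j\|_{C^{n+2}(Z)}=o(Y_j).
\end{equation}
The average $\bar f_j$ therefore solves a fixed linear second order ODE with right side $o(Y_j)$. Moreover $|\bar f_j|\leq\eps_j$ for $|\theta|\leq2\theta_1$. Hence $|\bar f_j|\leq C\eps_j+o(Y_j)$ on $Z$. Since $f_j\geq-C\eps_j$, we get $Y_j\leq C\eps_j+o(Y_j)$. Thus
\[
Y_j\leq C\eps_j .
\]

Up to lower order terms, $\cL$ is locally a sum of squares of vector fields. These fields span $\partial_\theta$ and the contact distribution of $S^{2n-1}$, so they satisfy the bracket condition because $n\geq2$. By H\"ormander's theorem \cite{Ho}, a distribution $f$ with $\cL f\in H^s_{loc}$ lies in $H^s_{loc}$. By the closed graph theorem, for compact $K$ in the interior of $Z$,
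\[
\|f\|_{H^{n+2}(K)}\leq C_K\big(\|\cL f\|_{C^{n+2}(Z)}+\|f\|_{L^1(Z)}\big).
\]
So a subsequence of $f_j/\eps_j$ converges in $C^1_{loc}$ to a smooth function $\phi$ on $\{|\theta|<4\theta_1\}$, with $\cL\phi=0$.

We will show that $\phi$ is of the form \eqref{killing}. Suppose this is done, and let $X$ be the corresponding infinitesimal translation. Translating $\Sigma_j$ by $\exp(-\eps_jX)$ changes $f_j$ into $f_j-\eps_j\phi+o(\eps_j)=o(\eps_j)$ on $\{|\theta|\leq2\theta_1\}$. This contradicts the minimality of $\eps_j$.

\medskip
\textbf{Step 3. Comparison on the caps.} We write the argument for the upper cap; it applies equally to the lower one. Put $w=\phi\cot\theta$ for $\theta>0$. We regard functions of $(\theta,\omega)$ as functions of $z$.

Given $\kappa>0$, approximate $w(\theta_1,\cdot)$ uniformly within $\kappa$ by a finite sum of spherical harmonics. By Lemma 3.2, this sum extends to a bounded function $w_\kappa$ on $\{\theta_1\leq\theta<\pi/2\}$ such that $\cL(w_\kappa\tan\theta)=0$. Each component of $w_\kappa\tan\theta$ is admissible at $\pi/2$, and $\bar w_\kappa$ is constant. We claim that
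\begin{equation}\label{one}
w\geq w_\kappa-2\kappa G\qquad\text{for }\theta_1\leq\theta<4\theta_1,
\end{equation}
where $G$ is given by \eqref{G}.

Choose $\theta_2\in(4\theta_1,\pi/2)$ such that $2\kappa G(\theta_2)>C+\sup|w_\kappa|$, with $C$ as in \eqref{lower} and \eqref{upper}. On the annulus $\cos\theta_2\leq|z|\leq r_1$ consider
\[
v_j=u+\eps_j(w_\kappa-2\kappa G).
\]
For large $j$ its graph is regular. By Lemma 3.1 the graph has
\[
\sigma_{i,n}=c_i+2\kappa\eps_j\binom m{i-1}\cL(G\tan\theta)+O(\eps_j^2)<c_i .
\]
On $\Sigma_j^+$ we have $t>v_j$ over the inner boundary of the annulus, by \eqref{lower}. For large $j$ the same holds over the outer boundary, by \eqref{vert} and the convergence $f_j/\eps_j\to\phi$. By Lemma 2.2 (a), the infimum of $t-v_j$ is not attained over the open annulus. So $t>v_j$ on the whole part of $\Sigma_j^+$ over the annulus. Dividing by $\eps_j$ and letting $j\to\infty$ gives \eqref{one}.

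\medskip
\textbf{Step 4. The average.} We claim that $\bar\phi$ is a multiple of $\tan\theta$.

\textit{Case (b).} On the lower cap we may use \eqref{upper} and the second half of Lemma 2.2 (a), with the barrier $u+\eps_j(w_\kappa+2\kappa G)$. The argument of Step 3 then gives $|w-w_\kappa|\leq2\kappa G$ on that cap. Since $\bar w_\kappa$ is constant and $\kappa$ is arbitrary, $\bar w$ is constant there. The claim follows from uniqueness for \eqref{ode}.

\textit{Case (a).} Here $H=c_1=2n$. Let $dz$ be the volume form of $\mathbb{C}^n$. On the regular part of $\Sigma_j$ consider the $(2n-1)$-form
\[
\eta=dz(\nu-z,\,\cdot\,,\dots,\cdot\,),
\]
evaluated on the $z$-components of tangent vectors. Where $\alpha\neq0$, the hypersurface is a graph over $\mathbb{C}^n$, and $d\eta=(H-2n)\,dz=0$. In the interior of $\{\alpha=0\}$, the form $\eta$ is pulled back from a manifold of dimension $2n-1$, so it is closed there too. By continuity $d\eta=0$ on the regular part.

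The form $\eta$ is bounded, and by Lemma 2.1 the singular set has zero $(2n-1)$-dimensional measure. So Stokes' theorem applies across the singular set. The sphere $\{|z|=r_1,\ t>0\}$ in the normal graph is homologous to the slice $\{t=0\}$ of the original slab. That slice bounds in the closed hypersurface $\Sigma_j$. Therefore
\begin{equation}\label{flux}
\int_{|z|=r_1}\ip{\nu-z}{\hat z}=0,\qquad\hat z=z/|z| ,
\end{equation}
where $\nu$ is the normal of the upper part of the normal graph.

Near this sphere $\Sigma_j$ is a graph $t=u+\eps_jw_j$, with $w_j\to w$ in $C^1$. On $S_1$ we have $\nu=\cos\theta\,\hat z-\sin\theta\,J\hat z$, so the integrand in \eqref{flux} vanishes for $S_1$. By \eqref{shape}, on $\Sigma_j$ it equals
\[
-\eps_j\tan\theta_1\big(\sin^2\theta_1\,\partial_{\hat z}w+\sin\theta_1\cos\theta_1\,\partial_{J\hat z}w\big)+o(\eps_j).
\]
The function $\partial_{J\hat z}w$ has zero average. So \eqref{flux} gives $\bar w'(\theta_1)=0$, and $\bar w$ is constant by \eqref{radial}. This proves the claim in both cases.

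\medskip
\textbf{Step 5. Conclusion.} On either cap, $\bar w-\bar w_\kappa$ is now a constant, of absolute value at most $\kappa$. By \eqref{one}, the function $w-w_\kappa+2\kappa G$ is nonnegative. Its average is $O(\kappa)$ for $\theta_1\leq|\theta|\leq3\theta_1$. Hence $w_\kappa\to w$ in $L^1$ on this set as $\kappa\to0$.

It follows that each spherical harmonic component of $\phi$ is a limit of solutions of \eqref{ode} which are admissible at the pole of that cap. These solutions form a line, so the component is itself admissible there. This holds at both poles. By Lemma 3.2, $\phi$ is of the form \eqref{killing}, which is the contradiction announced in Step 2.
\end{proof}

\section{Proof of Theorem C}

We look for hypersurfaces invariant under a screw motion, as was done for surfaces in the Riemannian Heisenberg group in \cite{FMP}. For $n\geq2$ the reduced equation is still a PDE. The point is that for a suitable pitch it is elliptic, although the original equation is not.

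\begin{proof}[Proof of Theorem C]
For $\tau\in\mathbb{R}$ and a small function $f$ on $S^{2n-1}$, put
\[
g(z,t)=f\big(e^{\tau tJ}z/|z|\big),\qquad\Sigma(\tau,f)=\{|z|=1+g\}.
\]
This is a properly embedded copy of $S^{2n-1}\times\mathbb{R}$. It is invariant under the motions $(z,t)\mapsto(e^{-\tau aJ}z,t+a)$, $a\in\mathbb{R}$. So its sigma-i curvature is determined by its values on $t=0$. Let $F(\tau,f)(\omega)$ be the value of $\sigma_{i,n}-\binom{2n-1}i$ at the point $((1+f(\omega))\omega,0)$.

Let $E^{j}$ be the space of functions in $C^{j,1/2}(S^{2n-1})$ which are invariant under complex conjugation and under $U(n-1)$ acting on $(z_2,\dots,z_n)$. By \eqref{shape} and the symmetries listed after it, $F$ is an analytic map from a neighborhood of $(2,0)$ in $\mathbb{R}\times E^2$ to $E^0$. On the cylinder $\Sh=I$, so $F(\tau,0)=0$. For the same reason, the linearization of $\sigma_{i,n}$ there is $\binom m{i-1}$ times that of $H$.

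Take $\varphi=|z|-1-g$. Since $\nabla_bg\perp z$, we have $\nu=z/|z|-\nabla_bg$ up to quadratic terms. The $p$-mean curvature is the horizontal divergence of $\nu$. Hence, up to quadratic terms,
\[
H=\frac{2n-1}{|z|}-\Delta_bg,\qquad
\Delta_b=\Delta_z-2\ip{Jz}{D_z}\partial_t+|z|^2\partial_t^2 .
\]
On $g$, the derivative $\partial_t$ acts as $\tau R$. Evaluating at $|z|=1+f$, we find $D_fF(\tau,0)=-\binom m{i-1}L_\tau$, where
\[
L_\tau=\Delta_{S^{2n-1}}+\tau(\tau-2)R^2+(2n-1).
\]

At $\tau=2$ this is the elliptic operator $\Delta_{S^{2n-1}}+(2n-1)$. Its kernel in $E^2$ is spanned by $x_1=\mathrm{Re}\,z_1$, and its range is the orthogonal complement of $x_1$ in $E^0$. Furthermore,
\[
\partial_\tau L_\tau|_{\tau=2}\,x_1=2R^2x_1=-2x_1,
\]
which is not in the range. These are the hypotheses of the Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR}. It gives a continuous curve of zeros $(\tau_s,f_s)$ of $F$ with
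\[
\tau_s\to2,\qquad f_s=sx_1+o(s)\ \text{ in }E^2\qquad\text{as }s\to0 .
\]
Put $\Sigma_s=\Sigma(\tau_s,f_s)$. For small $s$ the equation $F=0$ is elliptic and analytic at $f_s$, so $f_s$ is real analytic. Part (a) follows because $\Sigma_s$ is $C^2$-close to the cylinder.

To prove (b), let $y_1=\mathrm{Im}\,z_1$. By \eqref{shape}, on $t=0$ we have
\begin{equation}\label{alpha}
\alpha=-\frac{\tau_sRf_s}{|\nabla_b\varphi|}=2sy_1+o(s)\quad\text{in }C^1(S^{2n-1}).
\end{equation}
At the point $z=(0,1,0,\dots,0)$ of the cylinder, the vector $\partial/\partial y_1$ lies in $\xi'$. So at the corresponding point of $\Sigma_s$, some unit vector $e\in\xi'$ satisfies $e\alpha=2s+o(s)\neq0$.

On an umbilic hypersurface $e\alpha=0$ for all $e\in\xi'$, by \cite[Proposition 2.3]{CCHY2}. Hence $\Sigma_s$ is not umbilic for small $s\neq0$. Since it is connected and analytic, its umbilic points are nowhere dense. Rotationally invariant hypersurfaces are umbilic by \cite[Theorem 2.6]{CCHY2}, so (b) follows.

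Finally, $\max|\alpha|$ is a congruence invariant. It is continuous in $s$, and it is not constant by \eqref{alpha}. So there are uncountably many congruence classes.
\end{proof}

\section{Appendix A: unique continuation across a latitude}

The quadratic terms of $\sigma[f]$ contain derivatives in the direction $R$, which $\cL$ does not control. We remove them by interpolation. We then use a Carleman estimate for equations in a Hilbert space, in the manner of Agmon and Nirenberg \cite{AN}.

\bigskip

\textbf{Lemma A.1}. \textit{Let $f$ be smooth near the latitude $\theta=\theta_*$, with $\sigma[f]=c_i$. If $f$ vanishes on one side of this latitude, then it vanishes in a neighborhood of it.}

\begin{proof}
Let $\|\cdot\|$ be the $L^2$ norm on the slices $\{\theta\}\times S^{2n-1}$, and put
\[
M(\theta)=\|f\|_{C^2(S^{2n-1})}+\|f_\theta\|_{C^1(S^{2n-1})} .
\]
By Lemma 3.1, $|\cL f|\leq C(M+|f_{\theta\theta}|)^2$. Near $\theta_*$ the $2$-jet of $f$ is small. So \eqref{L} gives $|f_{\theta\theta}|\leq CM$, and hence $|\cL f|\leq CM^2$. The Sobolev and interpolation inequalities on $S^{2n-1}$ give
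\[
\|g\|_{C^2}^2\leq C\|g\|\,\|g\|_{H^{2n+4}} .
\]
We apply this to $g=f$ and $g=f_\theta$. Since $f$ is smooth, we obtain $\|\cL f\|\leq C(\|f\|+\|f_\theta\|)$.

Introduce a variable $x$ with $dx=\pm\sec\theta\,d\theta$, such that $\theta_*$ corresponds to $x=-1$ and $f=0$ for $x\leq-1$. With $P=\partial_x^2+\frac qm\Delta'$ we then have
\begin{equation}\label{ineq}
\|Pf\|\leq C(\|f\|+\|f_x\|)
\end{equation}
for $x\leq-1+3d$, where $0<d<1/3$ is small.

For $\tau\geq1$ and $y\in C_c^\infty(\mathbb{R})$, put $|y|_\tau^2=\int e^{\tau x^2}y^2\,dx$ and $\zeta=e^{\tau x^2/2}y$. For every real $a$,
\[
|y'+ay|_\tau^2=\int\big(\zeta'^2+(a-\tau x)^2\zeta^2+\tau\zeta^2\big)\,dx\geq\tau|y|_\tau^2 .
\]
Apply this to both factorizations of $\partial_x^2-a^2$. We get $|y''-a^2y|_\tau^2\geq\tau|y'\pm ay|_\tau^2$. Averaging over the two signs, and using also the case $a=0$, gives
\[
|y''-a^2y|_\tau^2\geq\tau|y'|_\tau^2\geq\frac\tau2\big(|y|_\tau^2+|y'|_\tau^2\big).
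\]
Summing over spherical harmonics, we find for smooth $g$ with compact support in $x$ that
\[
\int e^{\tau x^2}\|Pg\|^2\,dx\geq\frac\tau2\int e^{\tau x^2}\big(\|g\|^2+\|g_x\|^2\big)\,dx .
\]

Take $g=\chi(x)f$, where $\chi=1$ for $x\leq-1+2d$ and $\chi=0$ for $x\geq-1+3d$. By \eqref{ineq}, for large $\tau$ the part of the left side with $x\leq-1+2d$ is absorbed into the right side. The remaining part is at most $Ce^{\tau(1-2d)^2}$. Hence
\[
e^{\tau(1-d)^2}\int_{-1}^{-1+d}\|f\|^2\,dx\leq Ce^{\tau(1-2d)^2}.
\]
Letting $\tau\to\infty$ shows that $f=0$ for $x\leq-1+d$.
\end{proof}

\end{document}
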